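\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Card}{Card}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Beyond Finitely Generated Maps]{Constant Slope Models beyond Finitely Generated Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roth proved that a finitely generated interval map has at most one constant slope model, which exists exactly in the recurrent case and has slope given by the entropy. We find the exact range of this theorem. It holds for all mixing global window perturbations of a piecewise monotone map over a Markov partition $P$ if and only if the accumulation set of $P$ carries no heteroclinic cycle. We also give necessary and sufficient conditions when the unperturbed map has infinitely many laps, and we extend the theorem to a class of maps without Markov partitions.
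\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}\strut\\
A topologically mixing interval map with \textbf{finitely many laps} is conjugate to exactly one map of constant slope, and that slope is the exponential of the entropy \cite{P,AM}. With \textbf{infinitely many laps} there may be no such model, or a continuum of models with different slopes \cite{BB,BS,MR,MR2}. Let us call a mixing map $g$ \emph{rigid} if
\begin{itemize}
\item $g$ has at most one constant slope model,
\item the model exists if and only if $g$ is recurrent, and
\item its slope is $\exp h(g)$.
\end{itemize}

Roth \cite[Theorem 3]{R} proved that \textbf{finitely generated} maps are rigid. These are the mixing global window perturbations of pairs $(f,P)$, where $f$ is mixing and piecewise monotone and $P$ is a Markov partition with finitely many accumulation points. To our knowledge this theorem and its variant \cite[Theorem 3$'$]{R} are the strongest published uniqueness results for maps with infinitely many laps. The related papers \cite{BR,BBPRV} concern Lipschitz constants and the existence of models on graphs.

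We replace Roth's hypothesis by one that is necessary as well as sufficient.
\begin{itemize}
\item For piecewise monotone $f$, all mixing global window perturbations of $(f,P)$ are rigid if and only if $P$ is \textbf{acyclic} (Theorem~\ref{th:main}). This condition can hold or fail when the accumulation set of $P$ is a single convergent sequence.
\item For any locally eventually onto Markov map $f$ of finite entropy, the slope formula holds for all such perturbations if and only if no path in the transition graph goes to infinity at linear speed. If the partition may also be refined, rigidity holds throughout if and only if no path goes to infinity at all (Theorem~\ref{th:general}).
\end{itemize}
We also remove the Markov hypothesis. Theorem~\ref{th:loose} allows finitely many critical values to have arbitrary orbits, and contains both Roth's theorem and the piecewise monotone case.

\subsection{Outline}\strut\\
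Section~\ref{sec:defs} collects the definitions. In Section~\ref{sec:dyn} we show that for a piecewise monotone map
\[
\text{simple path to infinity}\iff\text{heteroclinic cycle}\iff\text{fast path}.
\]

In Section~\ref{sec:eig} we show that fast paths are exactly what is needed for an eigenvalue above the Perron value. That such an eigenvalue requires \emph{some} path to infinity is Roth's adaptation \cite[Theorem 2]{R} of a theorem of Harris \cite{H}. For arbitrary real weights, related questions were studied by Cyr \cite{C} and Thomsen \cite{T}. Our difficulty is that a window perturbation can only add even integers to the matrix entries.

Section~\ref{sec:loose} treats maps without Markov partitions. We count crossings, and organize them by a transition matrix in the spirit of Hofbauer's diagram \cite{Ho}.

Section~\ref{sec:main} contains the main theorems and examples. Section~\ref{sec:con} turns a matrix into a map, as needed for the converse statements.

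\section{Definitions}\label{sec:defs}

\subsection{Interval Maps}\strut\\
For $f\in C([0,1])$, the set $\Crit f$ consists of $0$, $1$ and the points with no neighborhood on which $f$ is strictly monotone. The points of $f(\Crit f)$ are the \emph{critical values}, and $f$ is \emph{piecewise monotone} if $\Crit f$ is finite. A set $P$ is \emph{invariant} if $f(P)\subset P$. The \emph{gaps} of a closed set $P$ are the components of $(0,1)\setminus P$.

The map $f$ is \emph{leo} (locally eventually onto) if every nonempty open set has an image equal to $[0,1]$. An open interval is \emph{inner} if its closure lies in $(0,1)$. A mixing map has dense periodic points and positive entropy, and all high iterates of a nondegenerate interval contain the closure of any given inner interval. A mixing piecewise monotone map is leo. See \cite{Ru} for these facts.

We say that $f$ has \emph{constant slope} $\lambda$ if it is Lipschitz and $|f'|=\lambda$ almost everywhere.%
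\footnote{When $\Crit f$ is countable, this is the same as $|f'|=\lambda$ off $\Crit f$.}
A \emph{constant slope model} of $f$ is a map $\psi f\psi^{-1}$ of constant slope, where $\psi$ is an increasing homeomorphism of $[0,1]$. For Lipschitz $f$ and measurable $\phi\geq0$ we have the area formula
\begin{equation}\label{area}
\int\phi\,|f'|\,dx=\int\sum_{x\in f^{-1}(y)}\phi(x)\,dy.
\end{equation}
For constant slope $\lambda$ it gives, with $|\cdot|$ denoting Lebesgue measure,
\begin{equation}\label{count}
\lambda^n|E|=\int\Card(E\cap f^{-n}(y))\,dy.
\end{equation}
In particular, preimages of null sets are null.

\subsection{Markov Partitions and Global Window Perturbations}\strut\\
We follow \cite{BB,R}. A countable closed invariant set $P$ is a \emph{taut} partition if it contains $\Crit f$, and a \emph{slack} partition if it contains the critical values. In either case the preimage of a gap $J$ has finitely many components, each lying in a gap and mapped homeomorphically onto $J$ \cite[Lemma 5]{R}. The number of them in the gap $I$ is the entry $A_{IJ}$ of the matrix $A(f,P)$. The graph $\Gamma(f,P)$ has an arrow $I\to J$ when $A_{IJ}>0$.

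For a taut partition $P$, a \emph{global window perturbation} of $(f,P)$ is a continuous map $g$ that has $P$ as a slack partition and satisfies $g(\overline I)=f(\overline I)$ for every gap $I$. It has the same graph as $f$. If $f$ is leo and $g$ is mixing, then $g$ is leo \cite[Lemmas 6 and 7]{R}. A \emph{locally finite refinement} of $P$ is a taut partition $P'\supset P$ with finitely many points in each gap of $P$.

A \emph{simple path to infinity} is an infinite path with distinct vertices. If an infinite path $(I_k)$ visits each vertex finitely often, we can \emph{erase its loops} by always continuing from the last visit to the current vertex. The result is a simple path $(I_{n_k})$ with $n_k\geq k$.

\begin{definition}
Let $f$ be leo, and let $t(I)$ be the least $n$ with $f^n(\overline I)=[0,1]$. A path $I_0\to I_1\to\cdots$ is \emph{fast} if $\liminf t(I_k)/k>0$.
\end{definition}

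For a gap $I$, the number $t(I)$ is the least $n$ such that row $I$ of $A^n$ is positive, so it depends only on the graph. Erasing the loops of a fast path leaves a fast simple path. By uniform continuity there is a sequence $\epsilon_k\downarrow0$, depending only on $f$, such that
\begin{equation}\label{eps}
|I|<\epsilon_k\implies t(I)\geq k.
\end{equation}

An irreducible nonnegative matrix $A$ has \emph{Perron value} $\lambda_A=\limsup(A^n_{IJ})^{1/n}$, and $A^n_{II}\leq\lambda_A^n$ \cite{VJ}. Put $G^A_s=\sum_{n\geq0}s^{-n}A^n$. The matrix is \emph{recurrent} if $\lambda_A<\infty$ and the entries of $G^A_{\lambda_A}$ are infinite.

\subsection{Acyclic Partitions}\strut\\
Let $f$ be piecewise monotone. The \emph{sides} are the symbols $x^+$ for $0\leq x<1$ and $x^-$ for $0<x\leq1$, and $x$ is their \emph{base point}. We order them by base point, with $x^-<x^+$. In the order topology they form a compact space, the split interval. We say that an open interval $(x,y)$ \emph{holds} the sides from $x^+$ to $y^-$. Such sets of sides are compact and form a base for the topology. The map $f$ acts continuously on sides.

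For $S\subset[0,1]$, let $\widehat S$ consist of the sides $x^+$ (respectively $x^-$) such that $S$ accumulates at $x$ from the right (respectively left). This set is closed, and it is invariant when $S$ is. For closed $P$, a side lies outside $\widehat P$ exactly when a gap holds it.

\begin{definition}
For periodic sides $\xi,\eta$, write $\xi\rightsquigarrow\eta$ if $\xi$ is an accumulation point of the set of sides in $\widehat P$ that are eventually mapped to $\eta$. The partition $P$ is \emph{acyclic} if there is no \emph{cycle} $\xi_0\rightsquigarrow\xi_1\rightsquigarrow\cdots\rightsquigarrow\xi_n=\xi_0$ with $n\geq1$.
\end{definition}

If the accumulation set $\Acc P$ is finite, then so is $\widehat P$, and $P$ is acyclic.

\subsection{Recurrence and Loose Partitions}\strut\\
Let $I,K\subset(0,1)$ be nonempty open intervals. A \emph{crossing of $K$ of order $n$} is an open interval $C$ with $f^n(C)=K$ and $f^n(\partial C)=\partial K$. The crossings of $K$ of a given order are disjoint, and finite in number by uniform continuity. Let $N_n(I,K)$ be the number of them in $I$, and put
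\[
G_s(I,K)=\sum_{n\geq0}s^{-n}N_n(I,K).
\]
A mixing map $f$ is \emph{recurrent} if $h(f)<\infty$ and $G_{\exp h(f)}(I,K)=\infty$ for inner intervals $I,K$. For gaps of a Markov partition we have $N_n(I,J)=A^n_{IJ}$. So by Lemma~\ref{lem:entropy} below, $\lambda_A=\exp h(f)$ (as in \cite{BB}) and our definition extends Vere-Jones recurrence.

\begin{definition}
A \emph{loose partition} for $g$ is a closed invariant set $P$, possibly empty, such that
\begin{enumerate}[(i)]
\item $P$ contains all but finitely many critical values of $g$, and
\item $P$ is countable outside a closed invariant set $P_0\subset P$, possibly empty, which is covered by finitely many closed intervals $H$ with $g|_{P_0\cap H}$ strictly monotone.
\end{enumerate}
An orbit \emph{escapes} if it stays in the gaps of $P$ forever but visits each gap only finitely often.
\end{definition}

Every slack partition is loose. For a piecewise monotone map, the empty set is a loose partition with no escaping orbit.

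\section{Dynamic Properties of Markov Partitions}\label{sec:dyn}

\subsection{For piecewise monotone maps, one path to infinity produces a fast one}

\begin{theorem}\label{th:paths}
Let $f$ be mixing and piecewise monotone, with a taut partition $P$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma(f,P)$ contains a simple path to infinity.
\item $P$ has a cycle.
\item $\Gamma(f,P)$ contains a fast path.
\end{enumerate}
\end{theorem}

\begin{proof}
Erasing loops gives (iii)$\Rightarrow$(i). We use twice that every nonempty subset of the countable compact set $P$ has an isolated point.

(i)$\Rightarrow$(ii). Consider a periodic side, say $\xi=p^+$, of period $r$. The map $f^r$ is increasing on some interval $[p,u_0]$ with $u_0<1$, and mixing forces $f^r(x)>x$ on $(p,u_0]$. Take $u_n\downarrow p$ with $f^r(u_{n+1})=u_n$, and let $F_n$ be the compact set of sides held by $(u_{n+1},u_n)$. Since $f^r(F_{n+1})=F_n$, a closed invariant set of sides accumulates at $\xi$ if and only if it meets every $F_n$.

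Let $\mathcal Z$ be the family of nonempty closed invariant subsets of $\widehat P$ in which no periodic side is isolated. By the last observation and compactness, the intersection of a chain in $\mathcal Z$ belongs to $\mathcal Z$. We claim:
\begin{itemize}
\item[$(*)$] If $S$ is an infinite orbit or an infinite union of periodic orbits, and $\widehat S\subset\widehat P$, then $\widehat S\in\mathcal Z$.
\end{itemize}
Indeed, suppose the periodic side $\xi$ above lies in $\widehat S$. Infinitely many points of $S$ lie in $(p,u_n]$, and each has an iterate in $(u_{n+1},u_n]$. Each point of $S$ is an iterate of only finitely many points of $S$. So $S\cap(u_{n+1},u_n]$ is infinite and $\widehat S$ meets $F_n$. This proves $(*)$.

Given a simple path $(I_k)$, compactness gives a point $y$ with $f^k(y)\in\overline{I_k}$ for all $k$. Its orbit $S$ is infinite, because a point lies in the closures of at most two gaps. Each gap contains at most one point of $S$, so $\widehat S\subset\widehat P$. Thus $\mathcal Z$ is nonempty, and by Zorn's lemma it has a minimal element $Z$.

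Let $X\subset P$ be the set of base points of $Z$. Then $\widehat X\subset Z$, and the inclusion is proper because $X$ has an isolated point. By $(*)$ and minimality, $X$ contains no infinite orbit and only finitely many periodic orbits. So $Z$ has finitely many periodic sides, and every side in $Z$ is eventually mapped to one of them. None of them is isolated in $Z$. Hence for each periodic $\xi\in Z$ there is a periodic $\eta\in Z$ with $\xi\rightsquigarrow\eta$, and we obtain a cycle.

(ii)$\Rightarrow$(iii). Let $\Sigma$ be the set of sides in $\widehat P$ that are eventually mapped to a side of the cycle. Each side of the cycle is an accumulation point of $\Sigma$. We claim:
\begin{itemize}
\item[$(**)$] If an open interval $U$ holds a side of $\Sigma$, then there are $m\geq1$ and infinitely many gaps $D\subset U$ such that the interior of $f^m(D)$ holds a side of $\Sigma$.
\end{itemize}
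Let $X$ now be the set of base points of the sides of $\Sigma$ held by $U$. Choose such a side $\zeta$ whose base point $q$ is isolated in $X$, and choose $m\geq1$ so that $f^m(\zeta)$ is in the cycle. Take an open interval $V\subset U\setminus X$ that has $q$ as an endpoint, holds $\zeta$, and is mapped homeomorphically by $f^m$. There are sides $\zeta_j\to\zeta$ with base points in $V$ and $f^m(\zeta_j)\in\Sigma$. Since $V\cap X=\emptyset$, they are not in $\widehat P$, so each is held by a gap $D_j$. Since $\zeta\in\widehat P$, these gaps shrink to $q$ and eventually lie in $V$. This proves $(**)$.

Start with $U_0=(0,1)$ and $k_0=0$. Given $U_j$ and $k_j$, take $m_j$ from $(**)$ and put $k_{j+1}=k_j+m_j$. Among the gaps provided by $(**)$, choose $D_j\subset U_j$ so short that $|f^i(D_j)|<\epsilon_{k_{j+1}}$ for $0\leq i\leq m_j$. Let $U_{j+1}$ be the interior of $f^{m_j}(D_j)$. There is a path of length $m_j$ from $D_j$ to $D_{j+1}$, and its $i$th vertex is contained in $f^i(D_j)$. Concatenating these paths gives a path with $|I_k|<\epsilon_k$, which is fast by \eqref{eps}.
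\end{proof}

\subsection{For other maps, a refinement produces a fast path}

\begin{lemma}\label{lem:refine}
Let $f$ be leo, with a taut partition $P$. If $\Gamma(f,P)$ contains a simple path to infinity, then $\Gamma(f,P')$ contains a fast path for some locally finite refinement $P'$. Otherwise no such $\Gamma(f,P')$ contains a simple path to infinity.
\end{lemma}

\begin{proof}
A simple path for $P'$ projects to a path for $P$ that visits each vertex finitely often. This proves the second statement.

Let $(I_k)$ be a simple path for $P$. The set $[j,n]$ of points with itinerary $I_j,\dots,I_n$ is an open interval, and for $j<n$ it is mapped homeomorphically onto $[j+1,n]$. Its length tends to $0$ as $n\to\infty$, since otherwise some interval would have all its images inside gaps. Choose an increasing sequence $n_k>k$ such that $C_k=[k,n_k]$ is shorter than $\epsilon_k$. Form $P'$ by adding to $P$ the endpoints of the intervals $[j,n_k]$, $k\leq j\leq n_k$.

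The set $P'$ is invariant. Its new points in $I_j$ come from $k\leq j$, so they are finitely many and are endpoints of intervals containing $C_j$. Thus $P'$ is a locally finite refinement and each $C_j$ is one of its gaps. Finally $f(C_j)\supset C_{j+1}$, and this path is fast by \eqref{eps}.
\end{proof}

\section{Eigenvectors for Global Window Perturbations}\label{sec:eig}

\subsection{A large slope forces a fast path}

\begin{proposition}\label{prop:speed}
Let $g$ be leo, with a slack partition $P$ and a constant slope model of slope $\lambda$. If $c>0$ and $(1+c)h(g)<\log\lambda$, then $\Gamma(g,P)$ contains a path with $\liminf t(I_k)/k\geq c$.
\end{proposition}

\begin{proof}
Let $B=A(g,P)$, and let $v_I\leq1$ be the length of the gap $I$ in the model. Since $P$ is countable, \eqref{count} gives $Bv=\lambda v$. Run the Markov chain $(X_n)$ with transition probabilities $B_{IJ}v_J/(\lambda v_I)$, starting from a gap $O$. If $t(J)=j$, then $B^j_{JO}\geq1$. Therefore
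\[
\mathbb P\big(t(X_n)=j\big)=\sum_{t(J)=j}\frac{B^n_{OJ}v_J}{\lambda^nv_O}\leq\frac{B^{n+j}_{OO}}{\lambda^nv_O}\leq\frac{e^{(n+j)h(g)}}{\lambda^nv_O}.
\]
The sum over all $n$ and all $j\leq cn$ is finite. By the Borel--Cantelli lemma, almost surely $t(X_n)>cn$ for all large $n$.
\end{proof}

\subsection{A fast path allows a large eigenvalue}

\begin{proposition}\label{prop:eigen}
Let $f$ be leo with finite entropy and a taut partition $P$, and suppose $\Gamma(f,P)$ contains a fast path. Then one can add nonnegative even integers to the nonzero entries of $A=A(f,P)$, changing finitely many entries in each row, so that the resulting matrix $B^*$ is recurrent and has a positive summable eigenvector with eigenvalue $\lambda>\lambda_{B^*}$.
\end{proposition}

\begin{proof}
\emph{Step 1: constants.} Fix a gap $O$, and let $d(I)\geq t(I)-t(O)$ be the length of a shortest path from $I$ to $O$. After erasing loops and an initial segment, we have a simple path $(I_k)$ and $c>0$ with $d(I_k)\geq ck$ for all $k$. Put $\kappa=2^c$.

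Fix an arrow $X\to Y$, and let $E$ be the matrix whose only nonzero entry is $E_{XY}=1$. Put $A'=A+2m_0E$, where $1+1/m_0<\sqrt\kappa$. Then $\lambda_{A'}\leq(1+2m_0)\lambda_A<\infty$. Fix $r>\lambda_{A'}$ and define positive vectors
\[
\nu=G^{A'}_r\one_O,\qquad\mu=G^{A'}_{2r}\one_O.
\]
They satisfy $A'\nu\leq r\nu$, $A'\mu\leq2r\mu$ and $\mu(I)\leq2^{-d(I)}\nu(I)$. Writing $\mu_k=\mu(I_k)$, we get
\[
\mu_{k+1}\leq2r\mu_k,\qquad\tau_k:=\kappa^k\mu_k\leq\nu(I_k).
\]
Choose $\lambda$ so large that $\Lambda:=\lambda/\kappa+4r\leq\lambda/\sqrt\kappa$. We write $R_B=G^B_\lambda$. The constants $C_i$ below depend only on $\kappa$, $r$ and $\lambda$.

Suppose $B$ is obtained from $A'$ by adding $b_k$ to the entry $(I_k,I_{k+1})$ for each $k$, where
\begin{equation}\label{adm}
0\leq b_k\leq\lambda\tau_k/\tau_{k+1}+1.
\end{equation}
Then $b_k\mu_{k+1}\leq(\lambda/\kappa+2r)\mu_k\leq\lambda\mu_k$, and so $B\mu\leq\Lambda\mu$. Consequently
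\begin{equation}\label{green}
\lambda_B\leq\Lambda,\qquad R_B\one_{I_k}\leq C_0\,\mu/\mu_k,\qquad\text{where }C_0=(1-\Lambda/\lambda)^{-1}.
\end{equation}

\emph{Step 2: a finite piece of the path.} Fix $N$ and put $b_k=0$ for $k\geq N$. We choose $b_{N-1},\dots,b_0$ in this order. Let $B_k$ be $A'$ with the numbers $b_j$, $j\geq k$, added, and let $v^k=\tau_NR_{B_k}\one_{I_N}$. We maintain the inequality $v^k(I_k)\geq\tau_k$, which holds for $k=N$.

Given $v^{k+1}$, let $b_k$ be the least nonnegative even integer with
\[
(1+b_k)\,v^{k+1}(I_{k+1})\geq\lambda\tau_k.
\]
If $b_k>0$, then $(b_k-1)v^{k+1}(I_{k+1})<\lambda\tau_k$. Hence in all cases \eqref{adm} holds, and
\begin{equation}\label{source}
b_k\,v^{k+1}(I_{k+1})\leq2\lambda\tau_k.
\end{equation}
Since $v^k\geq v^{k+1}$ and $\lambda v^k\geq B_kv^k$, we have $v^k(I_k)\geq\tau_k$, as required.

We now bound $v^0$ independently of $N$. Split paths at their last use of one of the $b_k$ new arrows. By \eqref{green} and \eqref{source},
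\[
v^k-v^{k+1}=\lambda^{-1}b_k\,v^{k+1}(I_{k+1})\,R_{B_k}\one_{I_k}\leq2C_0\kappa^k\mu.
\]
Summing over $k\leq j$ gives $v^0\leq v^{j+1}+C_1\kappa^j\mu$ for $j<N$. It follows that
\[
\lambda^{-1}b_j\,v^0(I_{j+1})\leq2\tau_j+C_1\kappa^j\mu_j=C_2\tau_j\leq C_2\nu(I_j).
\]
Splitting paths instead at their first use of any new arrow, we obtain
\[
v^0=R_{A'}\Big(\tau_N\one_{I_N}+\sum_{j<N}\lambda^{-1}b_j\,v^0(I_{j+1})\one_{I_j}\Big)\leq C_2R_{A'}\nu\leq C_3\nu.
\]
Also $v^0(I_0)\geq\tau_0$, and the equation $B_0v^0=\lambda v^0$ holds in every coordinate but $I_N$.

\emph{Step 3: the limit.} Let $N\to\infty$ along a subsequence on which each $b_k$ is eventually constant and $v^0$ converges coordinatewise. Call the limiting matrix $B$ and the limiting vector $v$. Since $A'\nu$ is finite, dominated convergence gives $Bv=\lambda v$. We have $v(I_0)\geq\tau_0$, so $v$ is positive by irreducibility. By \eqref{green}, $\lambda_B\leq\Lambda$.

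\emph{Step 4: recurrence.} The Perron value of $B+2mE$ tends to infinity with $m$. Increasing $m$ by one multiplies it by at most $1+1/m_0<\sqrt\kappa$. So there is $m\geq1$ such that $B^*=B+2mE$ satisfies $\Lambda<\lambda_{B^*}<\lambda$.

For $s>\Lambda$ the function $\gamma(s)=(G^B_s)_{YX}$ is finite and continuous, and
\[
(G^{B^*}_s)_{YX}=\gamma(s)\sum_{i\geq0}\big(2m\gamma(s)/s\big)^i.
\]
So convergence is an open condition on $s>\Lambda$. It fails for $s<\lambda_{B^*}$, hence also at $\lambda_{B^*}$. Thus $B^*$ is recurrent.

The vector $v^*=v+2m\lambda^{-1}R_{B^*}Ev$ is finite because $\lambda>\lambda_{B^*}$, and direct substitution gives $B^*v^*=\lambda v^*$. Finally $\sum_Jv^*(J)\leq\lambda^{t(O)}v^*(O)<\infty$, as in \cite[Proposition 13]{R}.
\end{proof}

\section{Maps without Markov Partitions}\label{sec:loose}

\subsection{Crossings compute the entropy}\strut\\
Let $C$ be a crossing of $K$ of order $n+k$. Then $f^n(C)$ is a crossing of $K$ of order $k$, and $C$ is a crossing of $f^n(C)$ of order $n$. The converse is clear, so
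\begin{equation}\label{compose}
N_{n+k}(I,K)=\sum_LN_n(I,L),
\end{equation}
where $L$ runs over the crossings of $K$ of order $k$. Shrinking $K$ cannot decrease $N_n(I,K)$. Therefore
\begin{equation}\label{super}
N_{n+k}(I,K)\geq N_n(I,J)\,N_k(J,K).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $f$ be mixing and let $I,K$ be inner. Then $\limsup N_n(I,K)^{1/n}=\exp h(f)$, and the convergence of $G_s(I,K)$ does not depend on $I,K$. If $f$ is leo, the intervals need not be inner.
\end{lemma}

\begin{proof}
If $f^n(\overline I)\supset\overline K$, then $N_n(I,K)\geq1$. With \eqref{super}, this lets us change $I$ and $K$ at the cost of a bounded shift in $n$.

The crossings counted by $N_n(I,I)$ form a horseshoe for $f^n$, so $N_n(I,I)\leq e^{nh(f)}$. Conversely, by Misiurewicz's theorem \cite[Theorem 4.3.5]{ALM} there are arbitrarily large $n$ for which $f^n$ has an $\ell$-horseshoe with $\frac1n\log\ell$ arbitrarily close to $h(f)$ (arbitrarily large, if $h(f)=\infty$). Discard its two outermost intervals. The others span an inner interval $J$ with $N_n(J,J)\geq\ell-2$, and \eqref{super} finishes the proof.
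\end{proof}

\subsection{Uniqueness follows from divergence}\strut\\
The next lemma is known from rainflow counting \cite{Ry}, and its intervals are the bars of persistent homology. We include a proof.

\begin{lemma}\label{lem:bars}
Let $\varphi$ be a continuous real function on $[u,u']$. There is a countable family of open intervals, called \emph{bars}, with repetitions allowed, such that the number of crossings of any bounded open interval $K$ by $\varphi$ equals the number of bars containing $K$.
\end{lemma}

\begin{proof}
By reflecting the domain, it suffices to treat upward crossings. The upward crossings of $(a,b)$ correspond to the components of $\{\varphi>a\}$ that omit $u$ and have maximum at least $b$. Let $c_b(a)$, for $a<b$, count those with maximum exactly $b$. This finite number is nondecreasing in $a$ and vanishes for $a<\min\varphi$. It vanishes identically for all but countably many $b$.

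It is also right-continuous in $a$. Indeed, finitely many components $C$ of $\{\varphi>a\}$ meet $\{\varphi\geq b\}$. For each of them the convex hull of $C\cap(\{\varphi\geq b\}\cup\{u\})$ is a compact subset of $C$, so it stays inside $\{\varphi>a'\}$ for $a'$ near $a$.

For each $b$ and each $i\geq1$ such that $c_b$ reaches $i$, take the bar $(a_{b,i},b)$, where $a_{b,i}=\min\{a:c_b(a)\geq i\}$. Exactly $\sum_{b'\geq b}c_{b'}(a)$ bars contain $(a,b)$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $g$ be mixing, and suppose $\psi g\psi^{-1}$ has constant slope $\lambda$. Then $\lambda>1$, and one of the following holds.
\begin{enumerate}[(i)]
\item $g$ is recurrent, $\lambda=\exp h(g)$, and $g$ has no other model of slope $\lambda$.
\item $G_\lambda((0,1),K)<\infty$ for every open interval $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{count}, $N_n(J,J)\leq\lambda^n$, so $\lambda\geq\exp h(g)>1$.

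Let $Q$ be a finite union of periodic orbits that has an inner gap $J$. A \emph{cell} is a nonempty open subinterval of a gap of $Q$. For a cell $I$, cut the bars of $g|_{\overline I}$ at the points of $Q$, and let $M_{IL}$ be the number of pieces equal to $L$. Only countably many cells can be reached from the gaps under $M$.

For cells $I,K$ we have $N_1(I,K)=\sum_{L\supset K}M_{IL}$. All crossings of a cell are cells, because $Q$ is invariant. So \eqref{compose} gives $N_{n+1}(I,K)=\sum_LM_{IL}N_n(L,K)$. The only cell containing $J$ is $J$ itself, and by induction
\[
N_n(I,J)=M^n_{IJ}.
\]

Put $v_L=|\psi(L)|$. If $\ell$ bars of $g|_{\overline I}$ contain a point $y$, then they contain a common neighborhood of $y$, and so $y$ has at least $\ell$ preimages in $I$. By \eqref{count}, $Mv\leq\lambda v$. Thus the numbers $M_{IL}v_L/(\lambda v_I)$ define a substochastic Markov chain. Starting from $I$, its expected number of visits to $J$ is $G_\lambda(I,J)v_J/v_I$.

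Suppose $G_\lambda(J,J)<\infty$. The expected number of visits to $J$ is largest when we start at $J$, so $G_\lambda(I,J)<\infty$ for every gap $I$. Summing over the finitely many gaps gives $G_\lambda((0,1),J)<\infty$. Then (ii) follows from \eqref{super} and mixing.

Suppose $G_\lambda(J,J)=\infty$. By Lemma~\ref{lem:entropy}, $\lambda=\exp h(g)$, the map $g$ is recurrent, and divergence holds for every choice of $Q$ and $J$. The state $J$ is recurrent, and any other inner gap $I$ is accessible from it. So the chain started at $I$ reaches $J$ almost surely. This says that
\[
v_I/v_J=\sum_n\lambda^{-n}\Phi_n,
\]
where $\Phi_n$ counts, with the multiplicities $M$, the paths from $I$ that first reach $J$ at time $n$. The right side does not involve $\psi$. Letting $Q$ vary, we see that all ratios $(\psi(q)-\psi(p))/(\psi(q')-\psi(p'))$ are determined, for periodic points $p<q$ and $p'<q'$ in $(0,1)$. Periodic points are dense, so $\psi$ is determined.
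\end{proof}

\subsection{Convergence forces almost every orbit to escape}

\begin{lemma}\label{lem:preimages}
Let $g\in C([0,1])$, and let $P$ be a closed invariant set containing all but finitely many critical values. Suppose $\lambda>1$ and $G_\lambda((0,1),K)<\infty$ for every open interval $K$. Then for each gap $R$ of $P$,
\[
\sum_n\lambda^{-n}\int_R\Card g^{-n}(y)\,dy<\infty.
\]
\end{lemma}

\begin{proof}
Let $V$ be the set of critical values outside $P$, and put $e=\Card V$. Let $S=\bigcup_{k\geq0}g^k(V)$, and let $W$ be the union of $R$ and the gaps meeting $V$. Define
\[
s_n=\sup\{\Card g^{-n}(y):y\in W\setminus S\}.
\]
Choose $k_0\geq1$ with $e\sum_{k\geq k_0}\lambda^{-k}\leq\frac12$. The finite set $\bigcup_{k<k_0}g^k(V)$ cuts $W$ into a finite family $\mathcal K$ of open intervals.

Take $K\in\mathcal K$, $y\in K\setminus S$ and $x\in g^{-n}(y)$. Let $K_k$ be the component of $g^{-k}(K)$ containing $g^{n-k}(x)$. All these components avoid $P$. As long as $K_k$ also avoids $V$, it contains no critical value, and $g$ maps $K_{k+1}$ homeomorphically onto it. There are two cases.

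If $K_0,\dots,K_{n-1}$ avoid $V$, then $K_n$ is a crossing of $K$ in which $x$ is the only preimage of $y$. This accounts for at most $N_n((0,1),K)$ points $x$.

Otherwise let $k<n$ be minimal such that $K_k$ contains a point $z\in V$. Then $g^k(z)\in K$, so $k\geq k_0$. The pair $(k,z)$ determines $K_k$. Hence it determines $g^{n-k}(x)$, the only preimage of $y$ in $K_k$, and this point lies in $W\setminus S$. So each pair $(k,z)$ accounts for at most $s_{n-k}$ points $x$.

We have shown that
\[
s_n\leq\sum_{K\in\mathcal K}N_n((0,1),K)+e\sum_{k_0\leq k<n}s_{n-k}.
\]
By induction each $s_n$ is finite. Multiplying by $\lambda^{-n}$ and summing over $n\leq N$ gives $\sum_{n\leq N}\lambda^{-n}s_n\leq2\sum_{K\in\mathcal K}G_\lambda((0,1),K)$. Since $S$ is countable, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:escape}
Let $g$ have constant slope $\lambda>1$ and a loose partition $P$. If $G_\lambda((0,1),K)<\infty$ for every $K$, then almost every orbit escapes.
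\end{proposition}

\begin{proof}
By Lemma~\ref{lem:preimages} and \eqref{count}, $\sum_n|g^{-n}(R)|<\infty$ for each gap $R$. So almost every orbit visits each gap finitely often. Since preimages of null sets are null, it remains to prove that $|P_0|=0$. We may assume $P_0\neq\emptyset$.

Let $F$ agree with $g$ on $P_0$, be affine on the gaps between points of $P_0$, and be constant beyond its extreme points. There is a finite set $T\subset P_0$, containing the extreme points, such that $F$ is strictly monotone or constant on each component of $[0,1]\setminus T$. So $F$ has finitely many critical values.

We claim that for each $n\geq1$ there is a finite sequence in $P_0$ with two properties: $F^n$ runs through it, moving monotonically from each term to the next, and $g^n$ takes the same values in the same order. For $n=1$ use the images of $T$. To pass to $n+1$, insert between consecutive terms the points of $T$ that lie between them. By the intermediate value theorem, $g^n$ takes these values in order too. Then apply $F=g$ to each term. This proves the claim.

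It follows that $F^n$ has no more crossings of any interval than $g^n$ does. So Lemma~\ref{lem:preimages} applies to $F$ and the empty set. By \eqref{count},
\[
|P_0|=\lambda^{-n}\int\Card(P_0\cap g^{-n}(y))\,dy\leq\lambda^{-n}\int\Card F^{-n}(y)\,dy\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Existence follows from recurrence}\strut\\
The remaining implication in the definition of rigidity is obtained by Patterson's construction \cite{Pa}. For Markov maps it is known \cite{BB,R}.

\begin{lemma}\label{lem:exist}
A recurrent leo map $g$ has a model of slope $\lambda=\exp h(g)$.
\end{lemma}

\begin{proof}
Write $\Omega=(0,1)$. By Lemma~\ref{lem:entropy}, $G_s(\Omega,\Omega)$ is finite for $s>\lambda$ and tends to infinity as $s\downarrow\lambda$. By Helly's theorem, along some sequence $s\downarrow\lambda$ the functions $x\mapsto G_s((0,x),\Omega)/G_s(\Omega,\Omega)$ converge to a nondecreasing function $\psi$ with $\psi(0)=0$ and $\psi(1)=1$. A point lies in at most one crossing of $\Omega$ of each order. So the increment of $\psi$ across an open interval $I$ is $\Delta(I)=\lim G_s(I,\Omega)/G_s(\Omega,\Omega)$. By \eqref{super},
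\begin{equation}\label{delta}
g^n(\overline I)\supset\overline L\implies\Delta(L)\leq\lambda^n\Delta(I).
\end{equation}
Taking $L=\Omega$ shows that $\psi$ is strictly increasing.

Suppose $\psi$ has a one-sided jump $\alpha>0$ at $y$, and let $K$ be an interval adjacent to $y$ on that side. Each crossing of $K$ of order $n$ has an endpoint mapped to $y$. By \eqref{delta}, $\psi$ has a jump of at least $\alpha\lambda^{-n}$ on the inward side of that endpoint. Different crossings of the same order use different sides. For a side with jump $\beta$, the sum of $\alpha\lambda^{-n}$ over all orders $n$ that use it is at most $\beta/(1-\lambda^{-1})$. Hence $\alpha G_\lambda(\Omega,K)\leq1/(1-\lambda^{-1})$, contrary to recurrence.

So $\psi$ is a homeomorphism, and by \eqref{delta} the conjugate map is $\lambda$-Lipschitz. Rename it $g$, and let $w$ be a Borel version of $|g'|/\lambda$ with values in $[0,1]$. Telescoping and then iterating \eqref{area}, we get
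\[
1\geq\sum_n\int\big(1-w(g^nx)\big)\prod_{i<n}w(g^ix)\,dx=\int\big(1-w(y)\big)\sum_n\lambda^{-n}\Card g^{-n}(y)\,dy.
\]
The last sum is at least $G_\lambda(\Omega,\Omega)=\infty$ for every $y\in\Omega$. Therefore $w=1$ almost everywhere.
\end{proof}

\section{Constant Slope Models}\label{sec:main}

\subsection{Main theorems}\strut\\
We begin with the sharp form of Roth's theorem.

\begin{theorem}\label{th:main}
Let $f$ be mixing and piecewise monotone, and let $P$ be any taut partition. The following are equivalent.
\begin{enumerate}[(i)]
\item $P$ is acyclic.
\item Every mixing global window perturbation of $(f,P)$ is rigid.
\item Every such perturbation has at most one constant slope model.
\item Every constant slope model of every such perturbation $g$ has slope $\exp h(g)$.
\end{enumerate}
\end{theorem}

Next we allow $f$ itself to have infinitely many laps.

\begin{theorem}\label{th:general}
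Let $f$ be leo with finite entropy, and let $P$ be a taut partition.
\begin{enumerate}[(a)]
\item If $\Gamma(f,P)$ has no fast path, then every constant slope model of every mixing global window perturbation $g$ of $(f,P)$ has slope $\exp h(g)$. If it has a fast path, then some leo global window perturbation has two models with different slopes.
\item $\Gamma(f,P)$ has no simple path to infinity if and only if, for every locally finite refinement $P'$ of $P$, every mixing global window perturbation of $(f,P')$ is rigid.
\end{enumerate}
\end{theorem}

Finally we drop the Markov partition.

\begin{theorem}\label{th:loose}
Let $g$ be mixing, with a loose partition $P$. In all constant slope models of $g$, with at most one exception, almost every orbit escapes. If there is an exceptional model, then $g$ is recurrent and its slope is $\exp h(g)$.

In particular, if no orbit escapes, then $g$ has at most one model, and if $g$ is moreover leo, then $g$ is rigid.
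\end{theorem}

Escaping orbits accumulate only on $\Acc P$. If that set is finite, an escaping orbit converges to a periodic orbit without landing on it, so that periodic orbit is not weakly repelling in the sense of \cite{R}. Thus Theorem~\ref{th:loose} contains the uniqueness statement of \cite[Theorem 3$'$]{R}. The choice $P=\emptyset$ gives the uniqueness of the model for piecewise monotone maps.

\begin{proof}[Proof of Theorem~\ref{th:loose}]
Crossing numbers, loose partitions and escaping orbits are preserved by conjugacy. At most one model satisfies alternative (i) of Proposition~\ref{prop:unique}. Every other model satisfies (ii), so almost all its orbits escape by Proposition~\ref{prop:escape}. Lemma~\ref{lem:exist} completes the proof of rigidity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
(a) A mixing perturbation is leo and has the same graph as $f$. Its slopes are at least $\exp h(g)$, so the first statement follows from Proposition~\ref{prop:speed}.

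Suppose there is a fast path, and take $B^*$ and $\lambda$ from Proposition~\ref{prop:eigen}. Proposition~\ref{prop:realize} below gives a leo global window perturbation $g$ with matrix $B^*$ and a model of slope $\lambda>\lambda_{B^*}=\exp h(g)$. Since $g$ is recurrent, Lemma~\ref{lem:exist} gives a second model, of slope $\exp h(g)$.

(b) Suppose there is no simple path to infinity. By Lemma~\ref{lem:refine} the same holds for $P'$. The itinerary of an escaping orbit of a perturbation would yield such a path after erasing loops. So Theorem~\ref{th:loose} gives rigidity. (This direction can also be read off from the argument in \cite{R}.) The converse follows from Lemma~\ref{lem:refine} and (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The map $f$ is leo and has finite entropy. If $P$ is acyclic, Theorem~\ref{th:paths} excludes simple paths to infinity, and Theorem~\ref{th:general}(b) gives (ii). Clearly (ii) implies (iii) and (iv). If $P$ has a cycle, Theorem~\ref{th:paths} gives a fast path, and by Theorem~\ref{th:general}(a) both (iii) and (iv) fail.
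\end{proof}

We have not settled whether the refinements in Theorem~\ref{th:general}(b) are needed when $f$ has infinitely many laps. For maps without Markov partitions, Theorem~\ref{th:loose} gives only a sufficient condition.

\subsection{Two partitions for the tent map}\strut\\
Let $f(x)=1-|2x-1|$. In both of the following taut partitions the accumulation set is one sequence together with its limit $0$, so \cite{R} covers neither.

Put $q_k=\frac23+\frac13(-\frac12)^k$, so that $f(q_{k+1})=q_k$ and $q_0=1$. Let
\[
P_1=\{0\}\cup\{2^{-n}\cdot\tfrac23:n\geq0\}\cup\{2^{-n}q_k:n,k\geq0\}.
\]
The periodic sides in $\widehat{P_1}$ are $0^+$ and $(\frac23)^\pm$. The last two are isolated in $\widehat{P_1}$, and no other side of $\widehat{P_1}$ is ever mapped to $0^+$. So $P_1$ is acyclic, and all mixing global window perturbations of $(f,P_1)$ are rigid.

Now let
\[
P_2=\{0\}\cup\{2^{-n}:n\geq0\}\cup\{2^{-n}(1-2^{-k}):n\geq0,\ k\geq1\}.
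\]
The sides $(2^{-n})^-$ belong to $\widehat{P_2}$, converge to $0^+$, and are eventually mapped to $0^+$. So $0^+\rightsquigarrow0^+$, and some leo global window perturbation of $(f,P_2)$ has two constant slope models.

\subsection{A rigid map with no Markov partition}\strut\\
Put $g(0)=0$ and $g(4^{-n})=4^{1-n}$ for $n\geq1$. Divide each $[4^{-n-1},4^{-n}]$, $n\geq1$, into an odd number, at least three, of equal pieces, each mapped affinely onto $[4^{-n},4^{1-n}]$. On $[\frac14,1]$ let $g$ connect the dots
\[
(\tfrac14,1),\quad(\tfrac23,0),\quad(\tfrac56,a),\quad(1,0).
\]
The disjoint intervals $[0,\frac14]$ and $[\frac7{18},\frac23]$ both cover $[0,\frac23]$, and $g$ does not depend on $a$ there. So we can choose $a$ in the second interval with an itinerary that is dense in the full $2$-shift. The closure of the orbit of this critical value is uncountable, so $g$ has no Markov partition.

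All slopes are at least $\frac73$ in absolute value. Hence any interval grows under iteration until it contains a whole affine piece. The next image contains some $[4^{-n},4^{1-n}]$, so $g$ is leo. The set $\{0\}\cup\{4^{-n}:n\geq0\}$ is a loose partition, and every orbit avoiding it returns infinitely often to $(\frac14,1)$. By Theorem~\ref{th:loose}, $g$ is rigid.

\section{How to Construct a Perturbation from Its Matrix}\label{sec:con}

\begin{proposition}\label{prop:realize}
Let $f$ be leo, with a taut partition $P$. Let $B$ be obtained by adding nonnegative even integers to the nonzero entries of $A(f,P)$, changing finitely many entries in each row. Suppose $B$ has a positive summable eigenvector $v$ with eigenvalue $\lambda>1$. Then $B=A(g,P)$ for some leo global window perturbation $g$ of $(f,P)$ that has a model of slope $\lambda$.
\end{proposition}

\begin{proof}
Normalize $\sum v_I=1$. Since $P$ is countable, we may conjugate $f$ by a homeomorphism that is affine on each gap, and so assume $|I|=v_I$ for all gaps $I$.

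Let $g=f$ on $P$. On a gap $I$, the map $f$ passes once over each gap $J\subset f(I)$. Let $g$ follow the same route at constant speed $\lambda$, except that it runs back and forth over $J$ a total of $B_{IJ}$ times. This number is odd, and the route has length $\sum_JB_{IJ}v_J=\lambda|I|$, so the definition is consistent.

We have $g(\overline I)=f(\overline I)$, and the diameters of these sets tend to $0$, so $g$ is continuous. It has finitely many critical points in each gap, and all its critical values lie in $P$. Thus $g$ is a global window perturbation with matrix $B$ and constant slope $\lambda$.

It remains to show that $g$ is leo. If $H$ is a nondegenerate closed interval with endpoints in $P$, then $g(H)=f(H)$ is another such interval. So $g^n(H)=[0,1]$ for some $n$. It therefore suffices to show that every open interval $U$ has an image containing two points of $P$. Suppose that $U$ has no such image.

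If no image of $U$ meets $P$, then none meets $\Crit g$, and their lengths grow like $\lambda^n$, which is impossible. So some image contains a nondegenerate closed interval $V$ with an endpoint $p\in P$. The interior of $V$ lies in a gap. It contains no critical point, since the one nearest to $p$ would have its image in $P\setminus\{g(p)\}$. Hence $g(V)$ is $\lambda$ times as long as $V$ and has the endpoint $g(p)\in P$. The same argument applies to $g(V)$, and so on forever. This is a contradiction.
\end{proof}

\end{document}
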